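\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\cM}{c_{\mathrm M}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Aut}{Aut}

\title[Mather rigidity of Schubert varieties]{Mather rigidity of Schubert varieties in rational homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We call a Schubert variety $X_0$ in a rational homogeneous space $X$ Mather rigid if the only effective cycles whose Chern--Mather class is a multiple of that of $X_0$ are the sums of translates of $X_0$. The same property for the fundamental class, known as Schur rigidity, fails for many linear and many singular Schubert varieties. We prove that all Schubert varieties in $X$ are Mather rigid if and only if $\Aut_0(X)$ is of type $ADE$. There is no assumption on the singularities or on the Picard number. We also bound the sum of the polar degrees of an arbitrary subvariety from below in terms of its homology class, and show that in type $ADE$ the bound is attained only by Schubert varieties.
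\end{abstract}

\maketitle

\section{Introduction}

This paper is about recognizing \emph{arbitrary} Schubert varieties from homological data. Let $G$ be a connected complex semisimple group, $P$ a parabolic subgroup, and $X_0$ a Schubert variety in $X=G/P$. One calls $X_0$ \emph{Schur rigid} if every effective cycle of class $r[X_0]$ is a sum of $r$ translates of $X_0$ under $\Aut_0(X)$, and \emph{homologically rigid} if this is true for $r=1$. These properties have been studied on Hermitian symmetric spaces in \cite{Bry00,Cos11,RT12,CR13}. On general rational homogeneous spaces, the following is known for smooth Schubert varieties.

\begin{theorem}[Theorem 1.1 in \cite{HM20}, Theorem 1.2 in \cite{DL26}]\label{known}
Let $X_0\subset X=G/P$ be a smooth Schubert variety.
\begin{enumerate}
\item If $X$ has Picard number one and $X_0$ is not linear, then $X_0$ is Schur rigid.
\item If $G$ is of type $ADE$, then $X_0$ is homologically rigid.
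\end{enumerate}
\end{theorem}

Neither statement extends to all Schubert varieties. The class of any plane curve is a multiple of the class of a line. The Schubert divisor in the Grassmannian $\mathrm{Gr}(2,4)$ is a quadric cone, and it is homologous to a smooth hyperplane section. On an irreducible Hermitian symmetric space, as soon as a Schubert class is not Schur rigid, each of its positive multiples has an irreducible representative \cite{CR13}. This leaves the problem of finding a homology class that does characterize every Schubert variety, the singular and the linear ones included.

We solve this problem in type $ADE$ with the Chern--Mather class $\cM(Z)\in H_*(X,\mathbb Z)$ of an irreducible subvariety $Z$, see Section \ref{mather}. Its top-dimensional term is $[Z]$, and it is the push-forward of the total Chern class when $Z$ is smooth. We extend it to cycles by linearity. Let us call $X_0$ \emph{Mather rigid} if, for every $r\geq 1$, every effective cycle $Z$ of dimension $\dim X_0$ with $\cM(Z)=r\,\cM(X_0)$ is a sum of $r$ translates of $X_0$ under $\Aut_0(X)$.

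Schur rigid varieties are Mather rigid. So are the linear subspaces of $\PP^n$, by the classical fact that a variety whose first polar degree vanishes is linear. We have not seen the question treated in print for other Schubert varieties. Our main result is the following.

\begin{theorem}\label{main}
Let $X=G/P$ be a rational homogeneous space with $G=\Aut_0(X)$. All Schubert varieties in $X$ are Mather rigid if and only if $G$ is of type $ADE$.
\end{theorem}

Here type $ADE$ means that every simple factor is simply laced. In this case we prove a stronger statement, in which no condition is put on the fundamental class. Write $X_v$, $v\in W^P$, for the Schubert varieties, so that $\dim X_v=\ell(v)$. The classes $\cM(X_v)$ form a basis of $H_*(X,\mathbb Z)$. For an irreducible subvariety $Z$ of dimension $d$ we can therefore define integers $m_v(Z)$ by
\begin{equation}\label{expansion}
\cM(Z)=\sum_{\ell(v)\leq d}(-1)^{d-\ell(v)}\,m_v(Z)\,\cM(X_v).
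\end{equation}
Those with $\ell(v)=d$ are the coefficients of $[Z]$ in the Schubert basis. All of them are nonnegative (Proposition \ref{degeneration}), and for $X=\PP^n$ they are the polar degrees of $Z$.

\begin{theorem}\label{strong}
Let $G$ be of type $ADE$, and let $Z\subset G/P$ be an irreducible subvariety of dimension $d$.
\begin{enumerate}
\item If $m_v(Z)=0$ whenever $\ell(v)=d-1$, then $[Z]$ is the class of a Schubert variety.
\item If $m_v(Z)=0$ whenever $\ell(v)<d$, then $Z$ is a $G$-translate of a Schubert variety.
\end{enumerate}
\end{theorem}

As an application, Schubert varieties can be detected by a single number. Fix an embedding $X\subset\PP^n$, and let $\delta(Z)$ be the sum of the polar degrees of $Z\subset\PP^n$. This is also the generic Euclidean distance degree of $Z$ \cite{DHOST16}.

\begin{corollary}\label{polar}
Let $G$ be of type $ADE$, and let $Z\subsetneq G/P$ be an irreducible subvariety with $[Z]=\sum_w c_w[X_w]$. Then
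\[
\delta(Z)\geq\sum_w c_w\,\delta(X_w),
\]
and equality holds if and only if $Z$ is a translate of a Schubert variety.
\end{corollary}

The Chern--Mather class of $X_0$ is the push-forward of a class in $H_*(X_0,\mathbb Z)$ that does not depend on the embedding. Hence Theorem \ref{strong} also gives the following.

\begin{corollary}
Let $G$ be of type $ADE$ and let $X_0\subset X=G/P$ be any Schubert variety. If a closed embedding $f\colon X_0\to X$ induces the same map on homology as the inclusion, then $f(X_0)$ is a $G$-translate of $X_0$.
\end{corollary}

The two parts of Theorem \ref{strong} use the hypothesis on $G$ in different ways. For (1), we cut $Z$ down to a curve inside an iterated bundle over $\PP^1$ and move the curve to a standard position one stage at a time. Straightening a subvariety along a tower of bundles is also the technique of \cite[Section 3.2]{DL26}, where the tower is the smooth Schubert variety itself. Our tower is an open subset of an opposite Schubert variety, so it exists whatever the singularities are. The argument works because root strings have at most two elements.

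For (2), Borel's fixed point theorem reduces the problem to local deformations, as in \cite{Hir84} and \cite[Proposition 2.2]{HM13}. We apply this reduction to the conormal variety. Its deformations are controlled by the sections of one line bundle, and we find all of these sections from the fact that roots are shortest nonzero vectors of the root lattice.

Chern--Mather classes of Schubert varieties are computed in the cominuscule case in \cite{MS20}. For the use of conormal cycles in positivity questions on flag varieties, see \cite{AMSS23}.

Section \ref{prelim} fixes the notation and proves that $m_v(Z)\geq0$. Theorem \ref{strong}(1) is proved in Section \ref{first}. Theorem \ref{strong}(2) and Corollary \ref{polar} are proved in Section \ref{local}. In Section \ref{nonADE} we construct counterexamples in all other types and finish the proof of Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

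\subsection{Schubert varieties}

We may assume that $G$ is adjoint. Fix a maximal torus and a Borel subgroup $T\subset B\subset P$, and let $B^-$ be the opposite Borel subgroup. The character group of $T$ is the root lattice. For a root $\beta$, let $U_\beta$ be the root subgroup and $e_\beta\in\fg$ a root vector. For a simple reflection $s$, let $P_s^-=B^-\cup B^-sB^-$.

Put $X=G/P$ and $N=\dim X$, and let $W^P$ be the set of minimal representatives of $W/W_P$. For $w\in W^P$ we write
\[
x_w=wP,\qquad X_w=\overline{B\cdot x_w},\qquad C^w=B^-\cdot x_w,\qquad X^w=\overline{C^w}.
\]
The opposite Schubert variety $X^w$ has codimension $\ell(w)$, and the bases $\{[X_w]\}$ and $\{[X^w]\}$ are dual to each other. Schubert varieties are normal \cite[Chapter 3]{BK05}. We write $u\gtrdot v$ if $u>v$ in the Bruhat order and $\ell(u)=\ell(v)+1$. In that case $X_u\cap X^v$ is the $T$-stable curve joining $x_u$ and $x_v$, which is smooth and rational.

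Let $Z\subset X$ be an irreducible subvariety of dimension $d$, with a fixed Whitney stratification. We say that $Z$ is \emph{in general position} when it has been replaced by a general translate. By Kleiman's theorem \cite{Kle74}, each stratum is then transverse to each cell $C^u$. In particular $Z$ misses $C^u$ if $\ell(u)>d$, and meets it in $m_u(Z)$ points if $\ell(u)=d$. Since $B^-B$ is open in $G$, the varieties $X_w$ are already in general position.

We will need the following theorem of Brion.

\begin{theorem}[\cite{Bri03}]\label{brion}
Let $Z\subset X$ be an irreducible subvariety such that every coefficient of $[Z]$ in the Schubert basis is $0$ or $1$. Then $Z$ is normal, and it degenerates flatly in $X$ to a reduced Cohen--Macaulay union of Schubert varieties.
\end{theorem}

\subsection{Chern--Mather classes and conormal varieties}\label{mather}

The Nash blow-up $\nu\colon\widetilde Z\to Z$ is the closure of $\{T_zZ\mid z\in Z_{\rm sm}\}$ in the Grassmann bundle of $d$-planes in $T_X$. It carries a tautological subbundle $\sT\subset\nu^*T_X$. The Chern--Mather class \cite{Mac74} is
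\[
\cM(Z)=\nu_*\bigl(c(\sT)\cap[\widetilde Z]\bigr),
\]
which we push forward to $X$. We denote its component of dimension $d-1$ by $\cM^1(Z)$.

Let $\pi\colon Y\to X$ be the bundle of lines in $T^*X$, and let $\sL=\sO_Y(1)$. The variety $Y$ has dimension $2N-1$ and carries a $G$-invariant contact form $\theta\in H^0(Y,\Omega^1_Y\otimes\sL)$. A submanifold on which $\theta$ vanishes has dimension at most $N-1$. The irreducible subvarieties of dimension $N-1$ on which $\theta$ vanishes are exactly the projectivized conormal varieties $\Con(Z)$ of the irreducible subvarieties $Z\subsetneq X$. By \cite{Sab85} and \cite[Lemma 1]{Ken90},
\begin{equation}\label{kennedy}
\cM(Z)=(-1)^{N-1-d}\,c(T_X)\cap\pi_*\bigl(c(\sL)^{-1}\cap[\Con(Z)]\bigr).
\end{equation}

An element $a\in\fg$ induces a vector field $a_Y$ on $Y$, and hence a section $\mu_a=\theta(a_Y)$ of $\sL$. The value of $\mu_a$ on a covector is its pairing with the vector field of $a$ on $X$. These sections generate $\sL$ and define the projectivized moment map $\mu\colon Y\to\PP(\fg^*)$.

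\subsection{Degeneration of conormal varieties}\label{family}

Let $Z\subsetneq X$ be irreducible. The closure of the $B$-orbit of $\Con(Z)$ in the Chow variety of $Y$ contains a $B$-fixed cycle $\Lambda_0$. Choose a smooth curve $\Delta$, a point $0\in\Delta$ and a morphism $g\colon\Delta\setminus\{0\}\to B$ such that $g(t)\cdot\Con(Z)$ tends to $\Lambda_0$ as $t\to0$. After shrinking $\Delta$, we also use $t$ as a coordinate on $\Delta$ vanishing only at $0$.

Let $\sY$ be the normalization of the closure of
\[
\{(g(t)\cdot y,\,t)\mid y\in\Con(Z),\ t\neq0\}\subset Y\times\Delta .
\]
Over $\Delta\setminus\{0\}$ it is a product. The cycle $\Lambda_0$ is the push-forward of the divisor of $t$ on $\sY$. We keep the notation $\theta$, $\sL$, $\mu_a$ for the pull-backs to $\sY$. Since $\theta$ vanishes on the fibers over $t\neq0$, we have
\begin{equation}\label{wedge}
\theta\wedge dt=0\quad\text{on }\sY_{\rm sm}.
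\end{equation}
The next statement is a case of the specialization principle for conormal varieties \cite{Sab85}. It holds for every $G$.

\begin{proposition}\label{degeneration}
We have $\Lambda_0=\sum_v m_v(Z)\Con(X_v)$. In particular $m_v(Z)\geq0$ for all $v$.
\end{proposition}

\begin{proof}
Let $D$ be a component of $\{t=0\}\subset\sY$. Near a general point of $D$ the variety $\sY$ is smooth, and $t=y^e$ for an analytic coordinate $y$ defining $D$. By \eqref{wedge} we have $\theta\wedge dy=0$, so $\theta$ vanishes on $D$. The map $D\to Y$ is finite, so its image is a conormal variety. This image is $B$-stable because $B$ is connected, and hence it is some $\Con(X_v)$.

Thus $\Lambda_0=\sum n_v\Con(X_v)$ with $n_v\geq0$. As $\Lambda_0$ is homologous to $\Con(Z)$, formulas \eqref{expansion} and \eqref{kennedy} give $n_v=m_v(Z)$.
\end{proof}

\begin{example}
Let $X_0\subset\mathrm{Gr}(2,4)$ be the Schubert divisor and $Z$ a smooth hyperplane section. Then $\Lambda_0=\Con(X_0)+2\Con(\mathrm{pt})$, and $\cM(Z)=\cM(X_0)-2[\mathrm{pt}]$. So $Z$ satisfies the hypothesis of Theorem \ref{strong}(1), but not that of Theorem \ref{strong}(2).
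\end{example}

\section{The first Chern--Mather class}\label{first}

In this section we prove Theorem \ref{strong}(1). We fix an irreducible subvariety $Z\subset X$ of dimension $d$ and write $m_v=m_v(Z)$. The cases $d=0$ and $d=N$ are trivial, so we assume $0<d<N$.

\subsection{The coefficients in codimension one}

Suppose that $Z$ is in general position and that $\ell(v)=d-1$. Then $C=Z\cap X^v$ is a curve, possibly reducible or empty. Let $\gamma\colon\Gamma\to C$ be its normalization, and let $\tau\subset\gamma^*T_X$ be the line subbundle containing the image of $d\gamma$.

\begin{lemma}\label{formula}
We have $m_v=2\sum_{u\gtrdot v}m_u-\deg\tau$.
\end{lemma}

\begin{proof}
The singular locus of the normal variety $X^v$ is a union of cells $C^u$ with $\ell(u)>d$. So $C$ lies in $X^v_{\rm sm}$. Let $\mathcal N$ be the normal bundle of $X^v_{\rm sm}$ in $X$.

By Kleiman's theorem, the curve $\nu^{-1}(X^v)\subset\widetilde Z$ has no component lying over the singular locus of $Z$, and it is generically reduced. Hence $\gamma$ lifts to $\widetilde Z$, and
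\[
\cM^1(Z)\cdot[X^v]=\deg\sT|_\Gamma .
\]
By Whitney's condition (a), a limit of tangent spaces of $Z$ at a point contains the tangent space of the stratum through that point. The strata are transverse to $X^v_{\rm sm}$, so $\sT|_\Gamma\to\gamma^*\mathcal N$ is surjective at every point. Its kernel is $\tau$.

Since $C^v$ is an affine space, $\det\mathcal N$ is the line bundle of a divisor $\sum_{u\gtrdot v}b_uX^u$ on $X^v_{\rm sm}$. The integers $b_u$ do not depend on $Z$. The curve $C$ meets the divisor $X^u$ transversally in $m_u$ points. Therefore
\begin{equation}\label{c1}
\cM^1(Z)\cdot[X^v]=\deg\tau+\sum_{u\gtrdot v}b_um_u .
\end{equation}
Apply \eqref{c1} to a Schubert variety $X_u$ of dimension $d$. It shows that $\cM^1(X_u)\cdot[X^v]$ equals $2+b_u$ if $u\gtrdot v$, and equals $0$ otherwise. The part of \eqref{expansion} of dimension $d-1$ now gives
\[
\cM^1(Z)\cdot[X^v]=\sum_{u\gtrdot v}(2+b_u)m_u-m_v .
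\]
Comparing this with \eqref{c1} proves the lemma.
\end{proof}

\subsection{Curves in an iterated bundle}

Let $w\in W^P$, and let $s=s_\alpha$ be a simple reflection with $v=sw<w$. Write $P_s^-=L\ltimes R$, where $R$ is the unipotent radical and $L\supset T$ is the Levi subgroup, with roots $\pm\alpha$. The point $x_w$ is fixed by $U_{-\alpha}$ and not by $U_\alpha$. So its stabilizer in $P^-_s$ is
\[
H=B_L\ltimes(R\cap H),\qquad B_L=TU_{-\alpha}.
\]
The orbit $\Omega=P_s^-\cdot x_w=C^v\cup C^w$ is open in $X^v$. It has a fibration
\[
q\colon\Omega=P_s^-/H\longrightarrow P_s^-/B^-\cong\PP^1,
\]
whose fiber over $pB^-$ is $p\cdot C^w$. The group $R$ preserves each fiber, and the curve $L\cdot x_w$ is a section.

\begin{lemma}\label{tower}
Let $G$ be of type $ADE$. Let $\gamma\colon\Gamma\to\Omega$ be a morphism from a smooth connected projective curve such that $q\gamma$ is not constant. Suppose that $d\gamma$ factors as
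\[
T_\Gamma\xrightarrow{\ d(q\gamma)\ }(q\gamma)^*T_{\PP^1}\longrightarrow\gamma^*T_\Omega .
\]
Then $\gamma(\Gamma)$ is a translate of $L\cdot x_w$ by an element of $R$. In particular it is a section of $q$.
\end{lemma}

\begin{proof}
Choose a filtration $R=R_0\supset R_1\supset\dots\supset R_k=\{1\}$ by normal subgroups of $P_s^-$ such that each $R_i/R_{i+1}$ is a vector group and an irreducible $L$-module. The weights of $R_i/R_{i+1}$ form an $\alpha$-string of roots. Since $G$ is of type $ADE$, its dimension is $1$ or $2$.

Put $\Omega_i=P_s^-/R_iH$. This gives a tower
\[
\Omega=\Omega_k\to\Omega_{k-1}\to\dots\to\Omega_0=\PP^1 .
\]
Let $\gamma_i\colon\Gamma\to\Omega_i$ be the induced map, and let $S_i\subset\Omega_i$ be the image of $L\cdot x_w$. We show by induction on $i$ that, after translating $\gamma$ by an element of $R$, we have $\gamma_i(\Gamma)=S_i$. This is clear for $i=0$.

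Assume it for $i$. The preimage of $S_i$ in $\Omega_{i+1}$ is the total space of the vector bundle
\[
E=L\times^{B_L}\bigl(R_i/R_{i+1}(R_i\cap H)\bigr)
\]
on $\PP^1=L/B_L$, and $S_{i+1}$ is its zero section. The bundle $E$ is an $L$-equivariant quotient of the trivial bundle with fiber $R_i/R_{i+1}$, and $R_i$ acts on $E$ by adding the corresponding sections. So $E$ is either trivial, of rank $0$, $1$ or $2$, or isomorphic to $\sO(1)$. In all cases $R_i\to H^0(\PP^1,E)$ is surjective. Since $R_i$ acts trivially on $\Omega_i$, it suffices to prove that $\gamma_{i+1}(\Gamma)\subset E$ is the graph of a section of $E$.

We view $\gamma_{i+1}$ as a section of $(q\gamma)^*E$. If $E$ is trivial, this section is constant and we are done. Let $E=\sO(1)$, let $z$ be an affine coordinate on $\PP^1$, and let $y$ be the fiber coordinate of $E$ over $z\neq\infty$. Regard $z$ and $y$ as rational functions on $\Gamma$. The hypothesis on $d\gamma$ implies that $dy/dz$ is regular wherever $z\neq\infty$. At a pole of $z$, choose a local parameter $\zeta$ with $z=\zeta^{-e}$. Then $y/z$ is regular, so $y$ has a pole of order at most $e$, and $dy/dz$ is regular there too. Hence $dy/dz$ is constant. So $y=az+b$, which is a section of $\sO(1)$.
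\end{proof}

\begin{proposition}\label{sections}
Let $G$ be of type $ADE$ and let $Z$ be in general position. Suppose that $\ell(w)=d$, $m_w>0$, $v=sw<w$ and $m_v=0$. Then $C=Z\cap X^v$ is contained in $\Omega$, and every irreducible component of $C$ is a section of $q$.
\end{proposition}

\begin{proof}
Regard $q$ as a rational map on the normal variety $X^v$. Its indeterminacy locus is $B^-$-stable and has codimension at least two in $X^v$, so it misses $Z$. Thus $q$ is defined near $C$, and it induces a map of line bundles
\[
dq\colon\tau\longrightarrow(q\gamma)^*T_{\PP^1}
\]
on the normalization $\Gamma$ of $C$.

We claim that $dq$ is nonzero on every component of $\Gamma$. The variety
\begin{equation}\label{incidence}
I_v=\{(z,g)\in Z\times G\mid g^{-1}z\in X^v\}
\end{equation}
is irreducible, because it is a fiber bundle over $Z$ with irreducible fibers. Consider the pairs $(z,g)$ such that $g^{-1}z\in\Omega$ and $g^{-1}Z$ is smooth and transverse to the fiber of $q$ at this point. They form an open subset of $I_v$, which is not empty since $m_w>0$. This subset is dense in the general fiber of $I_v\to G$, and the claim follows.

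A general fiber $p\cdot C^w$ of $q$ meets $Z$ in $m_w$ points. So $q\gamma$ has degree $m_w$, and $\deg\tau\leq2m_w$, with equality only if $dq$ is an isomorphism. Lemma \ref{formula} reads
\[
0=m_v=(2m_w-\deg\tau)+2\sum_{u\gtrdot v,\ u\neq w}m_u .
\]
Both terms are nonnegative, so both vanish. The vanishing of the second means that $Z$ misses $X^v\setminus\Omega$. The vanishing of the first means that $dq$ is an isomorphism. Since $d\gamma$ takes values in $\tau$, Lemma \ref{tower} applies to each component of $\Gamma$.
\end{proof}

\subsection{The fundamental class}

\begin{proof}[Proof of Theorem \ref{strong}(1)]
We first show that $m_w=1$ if $\ell(w)=d$ and $m_w>0$. The variety
\[
J=\{(z,gB^-)\in Z\times G/B^-\mid z\in g\cdot X^w\}
\]
is irreducible, for the same reason as \eqref{incidence}. Over a dense open subset $U\subset G/B^-$ it is therefore a connected unramified covering of degree $m_w$. We may assume that $z\in g\cdot C^w$ for all of its points over $U$.

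For a simple reflection $s$, call the fibers of $G/B^-\to G/P_s^-$ the $s$-lines. We check that the covering is trivial over the intersection of $U$ with a general $s$-line $gP_s^-/B^-$. If $sw>w$, then $X^w$ is $P^-_s$-stable, and the set $Z\cap gp\cdot X^w$ does not depend on $p\in P_s^-$. If $sw<w$, the covering is a restriction of the map $q\colon g^{-1}Z\cap\Omega\to\PP^1$, and it is trivial by Proposition \ref{sections}.

Let $D$ be a prime divisor in the complement of $U$. The groups $P_s^-$ generate $G$, so there is an $s$ for which $D$ is not a union of $s$-lines. A general $s$-line then meets $D$ transversally at general points of $D$. Hence the monodromy around $D$ is trivial. Since $G/B^-$ is simply connected, $\pi_1(U)$ is generated by conjugates of loops around such divisors. So the connected covering is trivial, and $m_w=1$.

Now Theorem \ref{brion} applies. The variety $Z$ is normal. The union of the $X_w$ occurring in $[Z]$ is connected and Cohen--Macaulay, hence connected in codimension one. Suppose that it has more than one component. Then there exist $u\neq u'$ and $v$ with $u\gtrdot v$, $u'\gtrdot v$, $\ell(v)=d-1$ and $m_u=m_{u'}=1$.

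With $Z$ in general position, the curve $C=Z\cap X^v$ misses the singular locus of $Z$, so it is smooth. As $I_v$ is irreducible, the monodromy of $I_v\to G$ permutes the components of $C$ transitively. So they all meet $X^u$ in the same number of points. The total number is $m_u=1$, hence $C$ is irreducible and $\deg\tau=\deg T_C\leq2$. Lemma \ref{formula} gives $m_v\geq4-2>0$, which contradicts the hypothesis.
\end{proof}

\section{Local deformations of conormal varieties}\label{local}

In this section we prove Theorem \ref{strong}(2). Deformations of a compact Legendrian submanifold are governed by the sections of the contact line bundle \cite{Mer97}. The conormal variety of a Schubert variety is usually singular, and we use the sections on its normalization instead.

\begin{lemma}\label{linear}
Let $G$ be of type $ADE$, let $X_w\neq X$, and let $\widetilde D$ be the normalization of $\Con(X_w)$. Then every section of $\sL$ on $\widetilde D$ is of the form $\mu_a$ with $a\in\fg$.
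\end{lemma}

\begin{proof}
The torus $T$ acts on the graded domain $A=\bigoplus_{j\geq0}H^0(\widetilde D,\sL^j)$. Since the sections $\mu_a$ generate $\sL$, the ring $A$ is finite over the subring $A'$ which they generate. The Lie algebra of $B$ is tangent to $X_w$, so the corresponding $\mu_a$ vanish on $\widetilde D$. Thus $A'$ is generated by the sections $\mu_\beta:=\mu_{e_\beta}$, where $\beta$ runs over the negative roots. The section $\mu_\beta$ has weight $\beta$.

Let $f\in H^0(\widetilde D,\sL)$ be a nonzero weight vector. Its weight $\lambda$ lies in the root lattice. There is an equation
\[
f^k+a_1f^{k-1}+\dots+a_k=0,
\]
in which $a_j\in A'$ has degree $j$ and weight $j\lambda$. Some $a_j$ is nonzero, because $A$ is a domain. Hence $\lambda$ is the average of $j$ negative roots, and in particular $\lambda\neq0$.

Normalize the scalar product so that all roots have squared length $2$. The root lattice is even, so $|\lambda|^2\geq2$. On the other hand, an average of roots has squared length at most $2$, with equality only if these roots are all equal. It follows that $\lambda$ is a negative root, and that every $a_i$ is a constant multiple of $\mu_\lambda^i$. So $\mu_\lambda\neq0$ on $\widetilde D$, and the rational function $f/\mu_\lambda$ satisfies a monic equation with constant coefficients. It is therefore constant.
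\end{proof}

\begin{proposition}\label{rigid}
Let $G$ be of type $ADE$ and let $Z\subset X$ be an irreducible subvariety with $\cM(Z)=\cM(X_w)$. Then $Z$ is a $G$-translate of $X_w$.
\end{proposition}

\begin{proof}
We may assume $Z\neq X$. Take the family $\sY\to\Delta$ of Section \ref{family}. By Proposition \ref{degeneration} we have $\Lambda_0=\Con(X_w)$. So the divisor of $t$ on $\sY$ is a prime divisor $D$, with multiplicity one, and $D\to\Con(X_w)$ is finite and birational. The normalization of $D$ is thus the variety $\widetilde D$ of Lemma \ref{linear}.

The map $t$ is a submersion outside a subset of codimension two in $\sY$. By \eqref{wedge} and the normality of $\sY$, there is a section $h\in H^0(\sY,\sL)$ with
\[
\theta=h\,dt .
\]
From now on $\Delta$ denotes a small disc around $0$. We claim that there is a holomorphic map $a\colon\Delta\to\fg$ with $h=\mu_{a(t)}$.

By Lemma \ref{linear} we can choose $a_1,\dots,a_n\in\fg$ such that the $\mu_{a_i}$ form a basis of $H^0(\widetilde D,\sL)$. For general points $p_1,\dots,p_n\in D$, the matrix $(\mu_{a_i}(p_j))$ is invertible. Extend these points to holomorphic sections $p_j(t)$ of $\sY\to\Delta$. After shrinking $\Delta$, there is a unique holomorphic map $a$ from $\Delta$ to the span of the $a_i$ such that
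\[
h'=h-\mu_{a(t)}
\]
vanishes along all the sections $p_j(t)$.

Suppose that $h'\neq0$, and let $e$ be its order of vanishing along $D$. Since $\sY$ is normal and $D$ is the divisor of $t$, the section $h'/t^e$ is holomorphic on $\sY$. It restricts to a nonzero element of $H^0(\widetilde D,\sL)$, which vanishes at $p_1,\dots,p_n$ by continuity. This contradicts the choice of these points, and the claim is proved.

Let $k\colon\Delta\to G$ be the solution of $k'(t)k(t)^{-1}=a(t)$ with $k(0)=1$. Define $\Phi\colon\sY\to Y$ by sending a point lying over $(y,t)$ to $k(t)^{-1}\cdot y$. Since $\theta$ is $G$-invariant, $\Phi^*\theta$ is identified with $\theta-\mu_{a(t)}\,dt=0$. So $\Phi$ has rank at most $N-1$. Its restriction to $D$ already has rank $N-1$ at $p_1$. By the constant rank theorem, $\Phi$ maps a neighborhood of $p_1$ into $\Phi(D)=\Con(X_w)$.

For small $t\neq0$, the irreducible varieties $k(t)^{-1}g(t)\cdot\Con(Z)$ and $\Con(X_w)$ therefore share an open subset, so they coincide. Projecting to $X$ gives $k(t)^{-1}g(t)\cdot Z=X_w$.
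\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}(2)]
By Theorem \ref{strong}(1) we have $[Z]=[X_w]$ for some $w$. The hypothesis and \eqref{expansion} then give $\cM(Z)=\cM(X_w)$, and we apply Proposition \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{polar}]
Let $\cM(Z)_j$ be the degree in $\PP^n$ of the $j$-dimensional component of $\cM(Z)$. By \cite{Pie78} and \cite[Proposition 2.9]{Alu18},
\[
\delta(Z)=(-1)^{d}\sum_j(-1)^j\,(2^{j+1}-1)\,\cM(Z)_j .
\]
Together with \eqref{expansion}, this gives
\[
\delta(Z)=\sum_wc_w\,\delta(X_w)+\sum_{\ell(v)<d}m_v(Z)\,\delta(X_v).
\]
Here $m_v(Z)\geq0$ and $\delta(X_v)\geq\deg X_v>0$. This proves the inequality. Equality holds exactly when $m_v(Z)=0$ for all $\ell(v)<d$, and we conclude by Theorem \ref{strong}(2).
\end{proof}

\section{The non-simply-laced cases}\label{nonADE}

For a short marked root, counterexamples come from lines. For a long marked root, they come from the following construction in rank two.

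\begin{lemma}\label{ranktwo}
Let $G$ be of type $B_2$ or $G_2$, and let $X=G/P$ be the space of Picard number one marked at the long simple root $\alpha$. Let $X_0\subset X$ be the Schubert divisor. Then there is an irreducible divisor $Z\subset X$ with $\cM(Z)=r\,\cM(X_0)$ and $r>1$.
\end{lemma}

\begin{proof}
Put $k=1$ for $B_2$ and $k=2$ for $G_2$, so that $N=2k+1$. Identify $\fg^*$ with $\fg$, and the cotangent space at the base point $o\in X$ with the nilradical of the Lie algebra of $P$. The adjoint variety $M=G\cdot[e_\alpha]\subset\PP(\fg)$ is a projective contact manifold of dimension $2k+1$. At a point $[\xi]$, its contact form takes the value $\langle\xi,a\rangle$ on the tangent vector induced by $a\in\fg$.

The orbit $P\cdot[e_\alpha]$ has dimension $k$. It is a conic for $B_2$, and it is open in a cone over a twisted cubic for $G_2$. Hence the orbit $\Sigma=G\cdot(o,[e_\alpha])\subset Y$ has dimension $N+k$, and $\mu\colon\Sigma\to M$ is a fiber bundle with fibers of dimension $k$. Every tangent vector of $\Sigma$ is induced by $\fg$, so $\theta|_\Sigma$ is the pull-back of the contact form of $M$.

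Let $S\subset M$ be an irreducible Legendrian subvariety. Then $\theta$ vanishes on the preimage of $S$ in $\Sigma$, which has dimension $2k=N-1$. The closure of a component of this preimage is therefore a conormal variety $\Con(Z)$, and $\mu(\Con(Z))=S$.

The set $\mu^{-1}(M)$ is closed and $G$-stable. By Proposition \ref{degeneration} it contains $\Con(X_v)$ whenever $m_v(Z)>0$. A Schubert variety of codimension at least two is a translate of $u^{-1}X^u$ for some $u\in W^P$ with $\ell(u)\geq2$. The conormal space of $u^{-1}X^u$ at $o$ is spanned by the $e_\eta$ with $\eta>0$ and $u\eta<0$. These roots include the short root $s_\alpha\beta$, where $\beta$ is the other simple root. Since $M$ contains no short root vector, only the divisor $X_0$ occurs in $\Lambda_0$. So $\cM(Z)=r\,\cM(X_0)$ for some $r\geq1$.

The open cell of $M$ is a Heisenberg group with its standard contact structure. The graphs of $1$-jets of polynomials in $k$ variables thus give Legendrian subvarieties $S$ of arbitrarily large degree. The corresponding varieties $\Con(Z)$ cannot lie in a bounded family. Their classes are $r[\Con(X_0)]$, so $r$ is unbounded.
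\end{proof}

\begin{lemma}\label{quadric}
Let $m\geq2$. The quadric $Q^{2m-1}$ contains an irreducible subvariety $Z$ and a Schubert variety $X_0$ with $\cM(Z)=r\,\cM(X_0)$ and $r>1$.
\end{lemma}

\begin{proof}
For $m=2$ this is the case $B_2$ of Lemma \ref{ranktwo}. For $m>2$, let $\Pi\subset Q^{2m-1}$ be the Schubert linear space of dimension $m-3$. Then $Q^{2m-1}\cap\Pi^\perp$ is the cone over $Q^3$ with vertex $\Pi$. Let $Z$ and $X_0$ be the cones over the two divisors in $Q^3$ given by Lemma \ref{ranktwo}. The variety $X_0$ is a Schubert variety.

For subvarieties of a given dimension in projective space, the Chern--Mather class and the polar degrees determine each other linearly \cite{Pie78,Alu18}. A cone has the same nonzero polar degrees as its base. So $\cM(Z)=r\,\cM(X_0)$ holds in $H_*(\PP^{2m},\mathbb Z)$. The homology of an odd-dimensional quadric injects into that of the ambient projective space, which finishes the proof.
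\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $G$ is of type $ADE$. Let $Z_1,\dots,Z_k$ be irreducible subvarieties of dimension $\ell(w)$, not necessarily distinct, with $\sum_i\cM(Z_i)=r\,\cM(X_w)$. Then $\sum_im_v(Z_i)=0$ for $v\neq w$. By Proposition \ref{degeneration}, $m_v(Z_i)=0$ for all $i$ and all $v\neq w$. By Theorem \ref{strong}(2), each $Z_i$ is a translate of $X_w$, and so $k=r$.

Conversely, suppose that $G$ has a simple factor $G'$ which is not simply laced. There is an equivariant projection $f\colon X\to X'=G'/P'$, where $X'$ has Picard number one and is marked at a simple root $\alpha$. Preimages of Schubert varieties under $f$ are Schubert varieties. Since $f$ is smooth, we have
\[
\cM(f^{-1}(Z))=c(T_f)\cap f^*\cM(Z).
\]
It therefore suffices to find an irreducible subvariety $Z\subset X'$ which is not a $G'$-translate of a Schubert variety, and whose Chern--Mather class is a multiple of that of a Schubert variety.

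If $\alpha$ is short, then $G'$ has two orbits on the lines in $X'$ \cite[Theorem 4.3]{LM03}. All lines have the same Chern--Mather class, and we take for $Z$ a line outside the orbit of the Schubert line.

If $\alpha$ is long and $G'$ is of type $G_2$, we use Lemma \ref{ranktwo}. If $\alpha$ is long and $G'$ is of type $B_n$, $C_n$ or $F_4$, consider the path in the Dynkin diagram from $\alpha$ to the nearest short root. It is a diagram of type $B_m$ with $m\geq2$, marked at its first node. The associated Schubert variety is a quadric $Q^{2m-1}\subset X'$, and its Schubert varieties are Schubert varieties of $X'$. We take $Z\subset Q^{2m-1}$ from Lemma \ref{quadric}. In both long root cases, $Z$ is not a translate of a Schubert variety because $r>1$.
\end{proof}

\end{document}
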